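# Optimal Update Repairs: A Dichotomy for All Functional Dependencies

Claude

*Autonomous unpublished manuscript*

## Abstract

For which functional dependencies (FDs) can an inconsistent table be repaired efficiently with the fewest possible cell changes? Kimelfeld and Livshits (2026) answered this question for unary FDs, separating the polynomial-time cases from the NP-hard ones, and left arbitrary FDs open. We settle the general case. For every fixed set of FDs, computing an optimal update repair (U-repair) is either solvable in polynomial time or APX-complete, and the side on which a set falls can be determined in polynomial time. Beyond the algorithms known so far, exactly one more family is needed: the matching between a set of attributes and a single attribute. For unary FDs, the result strengthens NP-hardness to APX-completeness.

## 1 Introduction

Consider a table that is supposed to satisfy some functional dependencies (FDs) but does not. *Which cells should be overwritten so that the FDs hold and as much of the data as possible survives?* A best answer is called an *optimal update repair*, or *optimal U-repair*. Every FD set defines its own optimization problem, and this paper determines the complexity of all of them.

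The problem belongs to the theory of database repairs initiated by Arenas, Bertossi and Chomicki [3]. The variants studied in that theory differ in the constraints, the permitted edits and the notion of minimality [1]. For FDs and a minimum number of tuple *deletions*, Livshits, Kimelfeld and Roy [8] proved a full dichotomy. Updates are harder to analyze, because an updated tuple stays in the table and its new values may create new violations.

Kolahi and Lakshmanan [7] proved that the update problem is NP-hard for $\{A\to B,B\to C\}$. Livshits et al. [8] classified the FD sets in which some attribute occurs in every left-hand side, and gave an algorithm for $\{A\to B,B\to A\}$. Recently, Kimelfeld and Livshits [6] obtained a dichotomy between polynomial time and NP-hardness for *unary* FDs, whose left-hand sides are single attributes. They name the extension to arbitrary FDs as the main remaining question.

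We prove a dichotomy for arbitrary FDs, with APX-completeness on the negative side. Composite left-hand sides bring a tractable family that, to our knowledge, has not been recorded before: the sets $\{X\to B,B\to X\}$, where $X$ is any set of attributes and $B$ is a single attribute. Such a set states, for example, that an identifier and a full name determine each other. Once this family is added to the known ones, every remaining FD set is hard to approximate.

## 2 Preliminaries

This section fixes the terminology, mostly following [6].

**Relations.** A *schema* $R$ is a finite set of attributes, and a *tuple* maps $R$ to a countably infinite set of values. A *relation* is a finite collection of tuples with identifiers, so duplicates are permitted. A value is *fresh* if it is used nowhere else, and to *freshen* a cell is to give it a fresh value. The *agree set* $\mathrm{ag}(s,t)$ consists of the attributes on which the tuples $s$ and $t$ are equal. We abbreviate $W\cup\{B\}$ as $WB$ and $W\setminus\{B\}$ as $W\setminus B$.

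**Functional dependencies.** A relation satisfies the FD $X\to Y$ if any two of its tuples that agree on $X$ also agree on $Y$. The set $X$ is the *left-hand side* (lhs), and it may be empty. We write $X\leftrightarrow Y$ for $\{X\to Y,Y\to X\}$. Two FD sets are *equivalent* if the same relations satisfy them. An attribute is a *common lhs* of an FD set $\Delta$ if it belongs to every lhs of $\Delta$.

**Closed sets.** The *closure* $W^+$ of $W\subseteq R$ consists of the attributes $B$ such that $\Delta$ implies $W\to B$. The set $W$ is *closed* if $W^+=W$. An intersection of closed sets is closed. Two tuples *conflict* if their agree set is not closed. We constantly use the standard fact that a relation satisfies $\Delta$, or is *consistent*, exactly when no two of its tuples conflict (see [4]).

An attribute $B$ is a *source* if $R\setminus B$ is closed, and it is *derived* otherwise. Three consequences are immediate:

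- every attribute of $W^+\setminus W$ is derived;
- removing a source from a closed set leaves a closed set;
- two tuples that differ only in one derived attribute conflict.

**Reduced sets and components.** An FD set is *reduced* if each of its FDs has the form $X\to B$, where $B\notin X$ and no proper subset of $X$ has $B$ in its closure. Every FD set can be turned into an equivalent reduced one in polynomial time, by splitting right-hand sides and dropping trivial FDs and redundant lhs attributes. Join two FDs of a reduced set whenever they share an attribute. The connected classes of FDs are the *components* of the set, and the set is *connected* if it has exactly one component.

A set $R_1$ with $\emptyset\ne R_1\subsetneq R$ *splits* $\Delta$ if, for all $W\subseteq R$, the set $W$ is closed exactly when both $W\cap R_1$ and $W\setminus R_1$ are closed.

**Lemma 1.** *Let $\Delta$ be reduced and connected, and let $R$ be the set of its attributes. Then no set splits $\Delta$. Moreover, $\emptyset$ is closed unless $\Delta$ is a single FD $\emptyset\to B$.*

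*Proof.* Suppose that $R_1$ splits $\Delta$, and let $R_2=R\setminus R_1$. Both sets are closed, since $R$ is. Take an FD $X\to B$ of $\Delta$, say with $B\in R_1$. The set $(X\cap R_1)^+\cup R_2$ is closed and contains $X$, so it contains $B$. Hence $B\in(X\cap R_1)^+$, and $X\subseteq R_1$ because $\Delta$ is reduced. Thus every FD lies within $R_1$ or within $R_2$, which contradicts connectivity.

If $\emptyset$ is not closed, then $\Delta$ contains an FD $\emptyset\to B$. As $\Delta$ is reduced, $B$ occurs in no lhs and in no other right-hand side. This FD is therefore a component on its own. ∎

## 3 Optimal Update Repairs

We now define the problem, collect the earlier results that concern it, and state the dichotomy.

### 3.1 Problem Definition

An *update* of a relation $r$ has the same identifiers as $r$ and arbitrary values in its cells. Its *cost* is the number of cells in which it differs from $r$.

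**Definition 2.** An *optimal U-repair* of $r$ is a consistent update of minimum cost. An *optimal S-repair* of $r$ is a consistent relation obtained by deleting a minimum number of tuples.

The schema and the FD set are fixed, and only the relation is part of the input.

> **Problem:** Computing an optimal U-repair for $\Delta$.
> **Input:** A relation $r$ over $R$.
> **Goal:** Find an update of $r$ that satisfies $\Delta$ and has minimum cost.

Attributes that occur in no FD are irrelevant. We call $\Delta$ *hard* if its problem is APX-hard. In that case, there is an $\varepsilon>0$ for which it is NP-hard to approximate the minimum cost within a factor of $1+\varepsilon$.

All our reductions are L-reductions [10] of a simple kind. The optimum of the constructed relation is at most a constant times the optimum of the given instance. In addition, an update whose cost exceeds the optimum by $d$ yields, in polynomial time, a solution of the given instance that is within $d$ of optimal.

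### 3.2 State of Affairs

**Subset repairs.** A pair $(X_1,X_2)$ of distinct left-hand sides of $\Delta$ is an *lhs marriage* if $X_1^+=X_2^+$ and every lhs contains $X_1$ or $X_2$. The procedure OSRSucceeds of [8] repeatedly discards the trivial FDs and then erases from all FDs the first of the following that is available:

1. a common lhs;
2. the right-hand side of an FD with an empty lhs;
3. the attributes of an lhs marriage.

We call $\Delta$ *simplifiable* if this procedure eliminates all nontrivial FDs. For instance, $\Delta$ is simplifiable if its left-hand sides form a chain.

**Theorem 3** (Livshits, Kimelfeld and Roy [8]). *If $\Delta$ is simplifiable, then an optimal S-repair can be computed in polynomial time. Otherwise, computing one is APX-complete. Simplifiability can be tested in time polynomial in the size of $\Delta$.*

**Decomposition.** Distinct components constrain disjoint columns, so they can be repaired independently [8]. Conversely, an instance for one component becomes an instance for $\Delta$ when the other columns are filled with a constant. Hence $\Delta$ is tractable if all its components are, and it is hard if one of them is.

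**Known cases.** The FD $\emptyset\to B$ is handled by keeping a most frequent value of $B$. For any $\Delta$, the tuples that a consistent update leaves unchanged form a consistent relation. Therefore,

$$\text{a consistent update of cost } c \text{ yields a consistent relation with at most } c \text{ deletions.}\tag{1}$$

If $\Delta$ has a common lhs $A$, then the converse holds too, since freshening $A$ simulates a deletion. Theorem 3 thus classifies the FD sets with a common lhs [8]. The same paper solves $A\leftrightarrow B$ in polynomial time.

For unary FDs, Kimelfeld and Livshits [6] prove NP-hardness whenever some component is equivalent to neither $A\to X$ nor $A\leftrightarrow B$. They also explain why two earlier hardness arguments, one in the conference version of [8] and one in [9], are invalid. We rely on neither argument.

**Approximation.** The problem is in APX for every $\Delta$ [7, 8]. Indeed, for a component in which $\emptyset$ is closed, one can take a maximal family of disjoint conflicting pairs and freshen all their cells. This is a $2|R|$-approximation.

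### 3.3 Main Result

Equivalent FD sets define the same problem, so it suffices to classify the reduced ones.

**Theorem 4.** *Let $\Delta$ be a reduced set of FDs. An optimal U-repair can be computed in polynomial time if every component of $\Delta$ satisfies one of the following conditions:*

- **(T1)** *it is a single FD $\emptyset\to B$;*
- **(T2)** *it has a common lhs and is simplifiable;*
- **(T3)** *it is equivalent to $X\leftrightarrow B$ for a nonempty set $X$ and an attribute $B\notin X$.*

*In every other case, computing an optimal U-repair is APX-complete.*

The three conditions can be tested in time polynomial in the size of $\Delta$; for (T3), one tries every attribute of the component as $B$. As examples, $AB\leftrightarrow C$ is tractable, whereas $AB\leftrightarrow CD$, $\{AB\to C,C\to B\}$ and $\{A\to B,C\to D,AC\to F\}$ are hard. For unary FDs, the conditions reduce to those of [6], and we obtain a stronger form of their theorem.

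**Corollary 5.** *If a reduced set of unary FDs has a component that is equivalent to neither $A\to X$ nor $A\leftrightarrow B$, then computing an optimal U-repair is APX-complete.*

Conditions (T1) and (T2) were covered in Section 3.2. The next proposition, which extends the treatment of $A\leftrightarrow B$ in [8], completes the positive side of Theorem 4.

**Proposition 6.** *An optimal U-repair for $X\leftrightarrow B$ can be computed in polynomial time.*

*Proof.* Form the bipartite graph between the $X$-projections and the $B$-values of the input, and weigh each pair by the number of tuples that carry it. A maximum-weight matching gives an optimal S-repair. Extend this matching by pairing every unmatched $X$-projection with a fresh $B$-value. Then set the $B$-cell of every tuple to the partner of its $X$-projection. The result is consistent, and its cost is the number of tuples that the S-repair deletes. It is optimal by (1). ∎

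### 3.4 Proof Strategy

Section 4 gives a template for reductions from vertex cover. Section 5 treats FD sets that consist of pairwise disjoint keys. Section 6 identifies four ways in which a single attribute can cause hardness, regardless of the rest of the FD set.

Section 7 handles all remaining sets. When the four patterns are absent, every derived attribute has a unique smallest closed set within which it is determined. We analyze how these sets overlap, and show that a connected FD set is hard unless it has a common lhs or satisfies (T1) or (T3).

The only hardness results that we import are Theorem 3 and the APX-completeness of three graph problems [2]. Several gadgets adapt ideas of [6], and we say so where they appear.

## 4 A Template for Reductions from Vertex Cover

From now on, a *graph* $H=(V,E)$ is simple, has maximum degree at most three, and has no isolated vertices. We write $n=|V|$ and $m=|E|$. Minimum vertex cover, maximum independent set and maximum cut are APX-complete on these graphs [2], and each of the three optima is $\Theta(n+m)$.

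An *incidence* is a pair $(v,e)$ with $v\in e\in E$. Whenever $v$ and $e$ are given, $u$ denotes the other endpoint of $e$. We use $0$, $1$, vertices $v$, primed vertices $v'$, edges, and ordered pairs of such objects as distinct values.

**Definition 7.** A *cover scheme* for $\Delta$ consists of nonnegative integer *prices* $(c_{00},c_{01},c_{10},c_{11})$ with

$$c_{01}\ge c_{11}\qquad\text{and}\qquad c_{00}+c_{11}>c_{01}+c_{10},$$

and a polynomial-time construction of the following tuples from a graph:

- two *options* $p_v^0,p_v^1$ for each vertex $v$;
- two *options* $q_e^u,q_e^v$ for each edge $e=\{u,v\}$;
- a possibly empty set of *probes* for each incidence.

The two options of a vertex or of an edge must differ in exactly one attribute, and this attribute must be derived.

A *choice* picks one option for each vertex and each edge. It puts the incidence $(v,e)$ in *state* $xz$, where $p_v^x$ is the picked option of $v$, and $z=1$ if $q_e^v$ is picked and $z=0$ if $q_e^u$ is picked. Two conditions must hold for every choice.

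- **(C1)** If $(v,e)$ is in state $xz$, then every update of its probes that forms a consistent relation with the picked options of $v$ and $e$ costs at least $c_{xz}$.
- **(C2)** If no incidence is in state $00$, then the probes can be updated, at a cost of at most $c_{xz}$ for each incidence in state $xz$, so that all probes and all picked options form a consistent relation.

Informally, picking $p_v^1$ puts $v$ in the cover, and picking $q_e^v$ excuses $v$ from covering $e$.

**Lemma 8.** *An FD set that has a cover scheme is hard.*

*Proof.* Let $a=c_{01}-c_{11}\ge0$, $b=c_{10}-c_{11}$ and $M=3\max_{x,z}c_{xz}$, and define

$$f(x,z)=c_{11}+a(1-x)+b(1-z)+(1-x)(1-z).$$

Then $f(0,0)\le c_{00}$, and $f(x,z)=c_{xz}$ in the other three states.

**Construction.** Like the anchors of [6], the options are protected by duplication. The relation $r$ contains the probes, $M+a\deg(v)+1$ copies of each $p_v^0$, and $M$ copies of every other option.

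The *charge* of a choice is the number of copies of unpicked options plus the sum of $f$ over the states of all incidences. Let $U$ be the set of vertices that pick $p_v^1$, and let $\beta$ be the number of incidences in state $00$. Exactly $m$ incidences have $z=0$, so the charge equals

$$K+|U|+\beta,\qquad\text{where } K=M(n+m)+(2c_{11}+2a+b)m .$$

**From a vertex cover to a consistent update.** Given a vertex cover $U$, pick $p_v^1$ exactly for $v\in U$. For every edge, pick an option $q_e^v$ such that the other endpoint $u$ is in $U$. Then $\beta=0$. Turn each copy of an unpicked option into the picked one, and update the probes by (C2). The result is consistent and costs at most $K+|U|$.

**From a consistent update to a vertex cover.** Consider a consistent update of cost $c$. Call a vertex or an edge *intact* if some copy of one of its options is unchanged, and pick that option. The two options conflict, so all copies of the other option are changed. For a vertex or an edge that is not intact, pick arbitrarily.

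By (C1), the probes of an incidence whose vertex and edge are both intact cost at least its value of $f$. A vertex or an edge that is not intact also pays for the at least $M$ copies of its picked option. This covers the values of $f$ on its at most three incidences. Hence $c\ge K+|U|+\beta$.

Every edge has an incidence with $z=0$. Adding to $U$ the vertex of each incidence in state $00$ therefore gives a vertex cover of size at most $c-K$.

The optimum of $r$ is thus $K$ plus the minimum size of a vertex cover. Since $K=O(n+m)$, this is an L-reduction. ∎

## 5 Pairwise Disjoint Keys

In this section, $\Delta$ is equivalent to $\{P_1\to R,\dots,P_k\to R\}$, where $k\ge2$ and the *keys* $P_j$ are nonempty and pairwise disjoint. A relation is consistent exactly when tuples that agree on some key are equal. Every attribute is derived. We fix an attribute $A_j\in P_j$ for each $j$, and all cells that a construction does not mention hold $0$.

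### 5.1 Three or More Keys

When every attribute is a key by itself, NP-hardness was proved in [6] from three-dimensional matching. We use a different reduction, which also preserves approximation.

**Theorem 9.** *If $k\ge3$, then $\Delta$ is hard.*

*Proof.* We reduce from maximum independent set. Obtain $H'$ from $H$ by replacing each edge with a path of three edges. This raises the independence number by exactly $m$ [11]. Indeed, an independent set of $H$ can be extended by one inner vertex of each path. Conversely, if an independent set $I$ of $H'$ contains both ends of a path, replace one end by its neighbor on that path. Repeating this step and then discarding the inner vertices gives an independent set of $H$ of size at least $|I|-m$.

Color the edges of $H'$ properly with $1,2,3$, starting with the edges at the original vertices and ending with the middle edges. For each vertex $v$ of $H'$ and each color in $\{1,\dots,k\}$ that is missing at $v$, add a separate one-vertex edge at $v$ with that color. Let $E'$ be the resulting collection of edges. Every vertex now lies in exactly one edge of each of the $k$ colors.

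An *orientation* $h$ selects a vertex $h(e)\in e$ for each $e\in E'$. Let $d(v)$ be the number of edges with $h(e)=v$. The set $I_h=\{v\mid d(v)=k\}$ is independent in $H'$, and every independent set is contained in some $I_h$. Moreover,

$$\sum_v\min(d(v),k-1)=|E'|-|I_h|.\tag{2}$$

**Construction.** Let $M=2k$. For each edge $e\in E'$ of color $j$ and each $v\in e$, add $M$ copies of the tuple $q_e^v$ that has $v$ in $A_j$ and $e$ in every other $A_l$. For each vertex $v$ of $H'$, add one tuple $t_v$ that has $v$ in all of $A_1,\dots,A_k$. Put $K=3mM+|E'|$.

**From an orientation to a consistent update.** Turn all tuples of each edge $e$ into $q_e^{h(e)}$, at a total cost of $3mM$. If $d(v)=k$, turn $t_v$ into one of the tuples $q_e^v$, at cost $k-1$. Otherwise, freshen $A_j$ in $t_v$ for each color $j$ of an edge with $h(e)=v$, at cost $d(v)$. Any two resulting tuples are equal or differ on all of $A_1,\dots,A_k$. The update is therefore consistent, and by (2) it costs $K-|I_h|$.

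**From a consistent update to an orientation.** Call $e$ *intact* if a copy of some $q_e^v$ is unchanged, and then set $h(e)=v$. If $e$ has a second vertex $u$, all copies of $q_e^u$ are changed, because they conflict with $q_e^v$. Orient the other edges arbitrarily.

Suppose that all edges at $v$ are intact. The tuple $t_v$ agrees with $d(v)$ unchanged tuples $q_e^v$, each on a different key. If it retains one of these keys, it must become the corresponding tuple, at cost $k-1$. Otherwise, it costs at least $d(v)$. In both cases it pays its term in (2).

An edge that is not intact pays at least $M$ beyond its share of $3mM$, and this covers the terms of its at most two vertices. The total cost is thus at least $K-|I_h|$. Since $K=O(n+m)$, we have an L-reduction. ∎

### 5.2 Two Keys

**Proposition 10.** *Let $k=2$. If $P_1\cup P_2\ne R$, or if both keys have at least two attributes, then $\Delta$ is hard.*

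*Proof.* We give a cover scheme with prices $(2,1,1,1)$ and one probe per incidence. In the first case, fix $B\notin P_1\cup P_2$. In the second, fix $B_j\in P_j\setminus A_j$ for $j=1,2$. The first row below is a variant of the reduction of [6] for $\{A\to B,B\to A,B\to C\}$.

| Attributes | $p_v^0$ | $p_v^1$ | $q_e^v$ | Probe of $(v,e)$ |
|---|---|---|---|---|
| $(A_1,A_2,B)$ | $(v,v,0)$ | $(v,v,v)$ | $(e,e,v)$ | $(v,e,v)$ |
| $(A_1,B_1,A_2,B_2)$ | $(v,v,v,0)$ | $(v,v,v,1)$ | $(e,v,e,1)$ | $(v,v,e,1)$ |

In both rows, the probe agrees with the options of $v$ on $P_1$ and with the options of $e$ on $P_2$. It differs in one cell from each of $p_v^1$ and $q_e^v$, and in two cells from each of $p_v^0$ and $q_e^u$.

A probe that changes at most one cell retains a whole key, so it must become the picked option of $v$ or of $e$. This proves (C1). For (C2), turn each probe into a picked option at distance one. Distinct picked options differ on both $A_1$ and $A_2$, so the result is consistent. ∎

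The only FD sets with disjoint keys that these two results leave out are those of the form (T3).

## 6 Case Analysis for a Single Attribute

We return to an arbitrary FD set $\Delta$ and fix a derived attribute $B$. Relative to $B$, a set $W\subseteq R\setminus B$ is

- *neutral* if both $W$ and $WB$ are closed;
- *equating* if $WB$ is closed and $W$ is not;
- *separating* if $W$ is closed and $WB$ is not.

To see the meaning of these terms, consider two tuples whose agree set outside $B$ is $W$. To avoid a conflict, they must agree on $B$ if $W$ is equating, and they must differ on $B$ if $W$ is separating. If $W$ is neutral, they may do either.

**Definition 11.** A *pattern* for $B$ is a pair of sets $X,Y\subseteq R\setminus B$ of one of four kinds:

- **(P1)** $X$ is separating, $Y$ is neutral, and $X\subseteq Y$;
- **(P2)** $X$ and $Y$ are separating, and $X\cap Y$ is neutral;
- **(P3)** $X$ is equating, $Y$ is separating, and $X\cap Y$ is neutral;
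- **(P4)** $X$ and $Y$ are equating, $X\cap Y$ is neutral, and $B$ has no separating set.

We show that each kind implies hardness.

### 6.1 A Separating Set Inside a Neutral Set

**Proposition 12.** *If $B$ has a pattern (P1), then $\Delta$ is hard.*

*Proof.* We use the prices $(1,0,0,0)$ and no probes. The option $p_v^0$ has $0$ on $X$ and $v$ elsewhere, and $p_v^1$ is obtained from it by placing $v'$ in $B$. The option $q_e^v$ has $0$ on $Y$, the value $u$ in $B$, and $e$ elsewhere.

In state $00$, the picked options $p_v^0$ and $q_e^u$ have the agree set $XB$ and conflict. Hence (C1) holds vacuously in this state, and it is trivial in the others.

Suppose that no incidence is in state $00$. The agree set of a picked vertex option and any other picked option is then $X$. The agree set of two picked edge options is $Y$ or $YB$. These three sets are closed, which proves (C2). ∎

### 6.2 Two Sets with a Neutral Intersection

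The other three patterns share an encoding in the style of fact-wise reductions [5, 8]. Let $\langle\ell,\rho,b\rangle$ denote the following tuple.

| $X\cap Y$ | $X\setminus Y$ | $Y\setminus X$ | $B$ | All other attributes |
|---|---|---|---|---|
| $0$ | $\ell$ | $\rho$ | $b$ | $(\ell,\rho)$ |

We call $b$ its *color*. Outside $B$, the agree set of two such tuples is:

- $R\setminus B$ if they share both $\ell$ and $\rho$;
- $X$ if they share $\ell$ but not $\rho$;
- $Y$ if they share $\rho$ but not $\ell$;
- $X\cap Y$ if they share neither, in which case they do not conflict.

**Proposition 13.** *If $B$ has a pattern (P2), then $\Delta$ is hard.*

*Proof.* The set $\Theta=\{A_1A_2\to A_3,\ A_1A_3\to A_2,\ A_2A_3\to A_1\}$ is not simplifiable, so its S-repair problem is APX-complete by Theorem 3. Two triples violate $\Theta$ exactly when they agree in precisely two coordinates. Under (P2), this is also exactly when their encodings conflict.

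Given a relation of triples, let $r$ consist of their encodings. By (1), a consistent update of $r$ of cost $c$ yields a solution with at most $c$ deletions.

Conversely, suppose that deleting $c$ triples satisfies $\Theta$. Recolor each deleted triple $(\ell,\rho,b)$ as follows. If a retained triple begins with $(\ell,\rho)$, use its color. Otherwise, use a new color reserved for the pair $(\ell,\rho)$. No two of the resulting triples agree in precisely two coordinates. Their encodings thus form a consistent update of $r$ of cost at most $c$. ∎

**Proposition 14.** *If $B$ has a pattern (P3), then $\Delta$ is hard.*

*Proof.* Here, encoded tuples are consistent exactly when those that share $\ell$ have equal colors, and those that share $\rho$ but not $\ell$ have different colors. We use the prices $(2,1,1,1)$, the options

$$p_v^0=\langle v,v,v\rangle,\qquad p_v^1=\langle v,v,v'\rangle,\qquad q_e^v=\langle e,e,u\rangle,$$

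and the probes $\langle v,e,v\rangle$ and $\langle v,e,v'\rangle$ for each incidence $(v,e)$.

The two probes conflict, so one of them must change. In state $00$, the first conflicts with $q_e^u=\langle e,e,v\rangle$ and the second with $p_v^0$, so both must change. This proves (C1).

For (C2), give both probes the color of the picked option of $v$, at cost one. Tuples that share $\ell$ now have equal colors. Among the tuples with $\rho=e$, the probes of the two endpoints have different colors. The picked option of $e$ has the color of the probes of $(v,e)$ only in state $00$, which does not occur. ∎

The last case uses the three-color edge gadget that [6] introduced for $\{A\to B,C\to B\}$. For a general FD set we do not know the exact cost of this gadget, but its symmetry makes the exact value unnecessary.

**Proposition 15.** *If $B$ has a pattern (P4), then $\Delta$ is hard.*

*Proof.* We use the options

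$$p_v^0=\langle v,v,0\rangle,\qquad p_v^1=\langle v,v,v\rangle,\qquad q_e^v=\langle e,e,u\rangle,$$

and the three probes $\langle v,e,b\rangle$ with $b\in\{0,u,v\}$ for each incidence $(v,e)$.

Let $p$ and $q$ be the picked options of $v$ and $e$. They do not conflict with each other, and a probe conflicts with either of them exactly when its color is different. In state $10$, both have color $v$, so the cheapest consistent update of the probes costs exactly $2$.

In the other three states, $p$ and $q$ have two different colors from $\{0,u,v\}$. These situations are identical up to renaming the values in each column. Hence the cheapest consistent update of the probes has the same cost $\kappa$ in all three states and for all incidences. Such an update exists, since the probes can be turned into $p$. Moreover, $\kappa\ge3$, since every probe conflicts with $p$ or with $q$. Thus $(\kappa,\kappa,2,\kappa)$ are legal prices, and they satisfy (C1).

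For (C2), take a cheapest update separately for each incidence $i$. In each column, rename the values that do not occur in that column among $p$, $q$ and the original probes, so that they become private to $i$. Let $L_i$ be the consistent relation formed by $p$, $q$ and the updated probes.

Consider $s\in L_i$ and $t\in L_j$ with $i\ne j$. We find a closed set $W$ with $W\subseteq\mathrm{ag}(s,t)\subseteq W\cup\{B\}$.

- Suppose that $i$ and $j$ share their vertex or their edge, and let $o$ be its picked option. In a column other than $B$, the only value common to $L_i$ and $L_j$ is that of $o$. Take $W=\mathrm{ag}(s,o)\cap\mathrm{ag}(t,o)$.
- Otherwise, the only common values outside $B$ are the zeros in $X\cap Y$. Take $W=\mathrm{ag}(s,o_i)\cap\mathrm{ag}(t,o_j)\cap(X\cap Y)$, where $o_i\in L_i$ and $o_j\in L_j$ are picked options.

In both cases, $W$ is an intersection of closed sets. Since $B$ has no separating set, $W\cup\{B\}$ is closed as well. Hence $s$ and $t$ do not conflict. ∎

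## 7 Generalization via Blocks

Call $\Delta$ *tame* if none of its derived attributes has a pattern. By Section 6, every FD set that is not tame is hard. In Sections 7.1 to 7.3, we assume that $\Delta$ is reduced, connected and tame, that $R$ is the set of its attributes, and that $\emptyset$ is closed.

### 7.1 Blocks and Supports

**Lemma 16.** *Every derived attribute $B$ has a least equating set under inclusion. If $B$ has a separating set, then it also has a least separating set $N_B$.*

*Proof.* The intersection of two separating sets is closed, so it is separating or neutral. As (P2) is absent, it is separating. This proves the second statement.

Suppose that $N_B$ exists, and let $X$ be equating. The set $X\cap N_B=XB\cap N_B$ is closed, and it is not neutral because (P3) is absent. It is therefore separating, and so $N_B\subseteq X$.

Now let $X$ and $Y$ be equating. Since $(X\cap Y)B$ is closed, $X\cap Y$ is equating or neutral. If it were neutral, we would have the pattern (P4) when $B$ has no separating set, and the pattern (P1) formed by $N_B\subseteq X\cap Y$ otherwise. Hence the equating sets are closed under intersection. At least one exists, namely $R\setminus B$. ∎

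The *block* $G_B$ of a derived attribute $B$ is its least equating set together with $B$. Thus $G_B$ is closed, $G_B\setminus B$ is not closed, and $\Delta$ implies $(G_B\setminus B)\to B$. The *support* $\sigma(B)$ is the set of sources in $G_B$.

**Lemma 17.** *Let $B$ be a derived attribute.*

1. *If $B\in W^+\setminus W$, then $G_B\subseteq W^+$ and $\sigma(B)\subseteq W$.*
2. *If $C\in G_B$ is derived, then $G_C\subseteq G_B$.*

*Proof.* For the first part, the set $W^+\setminus B$ is equating for $B$, so $G_B\subseteq W^+$. Every source in $W^+$ already belongs to $W$.

For the second part, assume that $C\ne B$. If $G_B\setminus C$ is not closed, then it is equating for $C$, and we are done. Suppose that it is closed, and hence neutral for $C$. Then $W=G_B\setminus\{B,C\}$ is closed, since otherwise it would be an equating set for $B$ smaller than the least one. But $WC=G_B\setminus B$ is not closed, so $W$ is separating for $C$. Now $W\subseteq G_B\setminus C$ is a pattern (P1) for $C$, a contradiction. ∎

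### 7.2 All Supports Are Nonempty

Assume in this subsection that $\sigma(B)\ne\emptyset$ for every derived $B$. Then

$$G_B\cap G_{B'}\ne\emptyset\quad\Longleftrightarrow\quad\sigma(B)\cap\sigma(B')\ne\emptyset,\tag{3}$$

because a derived attribute in both blocks brings its own support into both, by Lemma 17(2).

**Lemma 18.** *Let $B_1$ and $B_2$ be derived attributes whose supports $S_1$ and $S_2$ are incomparable under inclusion. Then $\Delta$ is hard in each of the following cases:*

- *(a) $S_1\cap S_2\ne\emptyset$;*
- *(b) $S_1\cap S_2=\emptyset$, and $S_1\cup S_2\subseteq\sigma(B_3)$ for some derived attribute $B_3$.*

*Proof.* The attributes $B_j$ are distinct, since their supports are. Let $\langle\ell,\rho;b_1,b_2,b_3\rangle$ be the following tuple. In case (a), we omit $B_3$ and $b_3$.

| $S_1\cap S_2$ | $S_1\setminus S_2$ | $S_2\setminus S_1$ | Other sources | $B_j$ | Other derived attributes |
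|---|---|---|---|---|---|
| $0$ | $\ell$ | $\rho$ | $(\ell,\rho)$ | $b_j$ | $0$ |

By Lemma 17(2), the block $G_{B_1}$ contains neither $B_2$ nor $B_3$. Hence two tuples with the same $\ell$ and different $b_1$ violate $(G_{B_1}\setminus B_1)\to B_1$. Likewise, two tuples with the same $\rho$ and different $b_2$ violate $(G_{B_2}\setminus B_2)\to B_2$.

The updates that we use for (C2) leave the other derived attributes constant. By Lemma 17(1), such an update is consistent provided that

$$\text{for each } j, \text{ tuples that agree on } \sigma(B_j) \text{ agree on } B_j.\tag{4}$$

In both cases, the options are $p_v^x=\langle v,v;x,0,0\rangle$ and $q_e^v=\langle e,e;0,v,0\rangle$.

**Case (a).** The prices are $(1,1,0,1)$, and the only probe of $(v,e)$ is $\langle v,e;1,u\rangle$. It conflicts with $p_v^0$ and with $q_e^v$, which gives (C1).

For (C2), fix $A\in S_1\cap S_2$, and freshen $A$ in every probe whose incidence is not in state $10$. A changed probe agrees with no other tuple on $S_1$ or on $S_2$. An unchanged probe has the $B_1$-value of the picked option of $v$ and the $B_2$-value of the picked option of $e$. Since $S_1$ and $S_2$ are incomparable, tuples that agree on $S_1$ share $\ell$, and tuples that agree on $S_2$ share $\rho$. Hence (4) holds.

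**Case (b).** The prices are $(4,2,2,1)$, and the probes of $(v,e)$ are $\langle v,e;1,v,0\rangle$ and $\langle v,e;1,v,1\rangle$. They conflict with each other, so they cost at least one. If $x=0$, each must change a cell in $G_{B_1}$. If $z=0$, each must change a cell in $G_{B_2}$. These blocks are disjoint by (3), and (C1) follows.

For (C2), fix $A_1\in S_1$ and $A_2\in S_2$. In state $11$, make the two probes equal by changing one $B_3$-cell. In state $01$, freshen $A_1$ in each of them. In state $10$, freshen $A_2$ in each of them.

A probe that retains $S_1$ has the $B_1$-value of the picked option of $v$, and a probe that retains $S_2$ has the $B_2$-value of the picked option of $e$. Two tuples agree on $\sigma(B_3)$ only if they are the equal probes of an incidence in state $11$. Hence (4) holds. ∎

The next lemma deals with FDs that do not follow from the FDs inside the blocks.

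**Lemma 19.** *Suppose that some set $W$ is not closed, although $W\cap G_B$ is closed for every derived $B$. Then $\Delta$ is hard.*

*Proof.* Choose $B\in W^+\setminus W$ whose block $G=G_B$ is minimal under inclusion, and let $Q=G\setminus W$. By Lemma 17, every $C\in Q$ belongs to $W^+\setminus W$ and satisfies $G_C\subseteq G$. By minimality, $G_C=G$. Fix a source $A\in\sigma(B)$; it lies in the support of every attribute of $Q$. The set $G\setminus Q=W\cap G$ is closed. The set $R\setminus Q$ is not closed, since it contains $W$ but not $B$.

Let $[a,b,w]$ be the following tuple.

| $G\setminus Q$ | $Q\setminus B$ | $B$ | $R\setminus G$ |
|---|---|---|---|
| $0$ | $a$ | $b$ | $w$ |

We use the prices $(2,1,1,1)$ and the options

$$p_v^x=[v,(v,x),v],\qquad q_e^v=[e,(e,v),e].\tag{5}$$

The probes of $i=(v,e)$ are $[v,(v,1),i]$ and $[e,(e,v),i]$.

The two probes have the agree set $R\setminus Q$, so one of them must change. The first has the agree set $G\setminus B$ with $p_v^0$, and the second has the same agree set with $q_e^u$. In state $00$, both must therefore change. This proves (C1).

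In any other state, some probe coincides on $G$ with a picked option. Keep one such probe, and freshen $A$ in the other probe. Among the kept probes and the picked options, every agree set is $G$ or $G\setminus Q$, and both are closed.

Let $Z$ be the agree set of a changed probe and another tuple. Then $Z\cup Q$ is $G\setminus A$ or $R\setminus A$, and these sets are closed because $A$ is a source. Hence $Z^+\setminus Z\subseteq Q$. Since $A\notin Z$, Lemma 17(1) excludes every attribute of $Q$ from $Z^+\setminus Z$. Thus $Z$ is closed, and (C2) holds. ∎

**Lemma 20.** *If all supports are nonempty, then $\Delta$ is hard or has a common lhs.*

*Proof.* Assume that neither Lemma 18 nor Lemma 19 applies. Then intersecting supports are comparable, and so are two supports that are contained in a third.

Write $B\sim B'$ if $\sigma(B)$ and $\sigma(B')$ intersect. We claim that this is an equivalence relation on the derived attributes. For transitivity, suppose that two supports meet a third, so each is comparable with it. If both contain the third, they intersect. If exactly one contains it, they are nested. If both are contained in it, they are comparable. As supports are nonempty, they intersect in every case.

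Let $R_1$ be the union of the blocks of one equivalence class. By (3), the blocks of the other classes are disjoint from $R_1$. Since Lemma 19 does not apply, a set is closed exactly when its intersection with every block is closed. As $\emptyset$ is closed, it follows that $W$ is closed exactly when $W\cap R_1$ and $W\setminus R_1$ are. Lemma 1 now forces $R_1=R$, so there is only one class.

The supports therefore form a chain. Let $A$ belong to the least one. For every FD $X\to B$ of $\Delta$, Lemma 17(1) gives $A\in\sigma(B)\subseteq X$. ∎

### 7.3 Some Support Is Empty

For a closed set $G$, let $\Delta_G$ consist of the FDs over $G$ that $\Delta$ implies. Over the schema $G$, the closed sets of $\Delta_G$ are the subsets of $G$ that are closed under $\Delta$. The following padding argument is a counterpart of the reduction from convex sets in [6].

**Lemma 21.** *If $G$ is closed and $\Delta_G$ is hard, then $\Delta$ is hard.*

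*Proof.* Extend a relation over $G$ by a fresh value in every cell outside $G$. A consistent update of the original relation extends to a consistent update of the same cost, since the agree sets are unaffected. A consistent update of the extended relation projects to a consistent update of no greater cost. ∎

Among the blocks that contain no source, fix a block $G$ that is minimal under inclusion. Every $C\in G$ is derived, so Lemma 17(2) and minimality give $G_C=G$.

**Lemma 22.** *The set $\Delta_G$ is equivalent to $\{P_1\to G,\dots,P_k\to G\}$, where $k\ge2$ and the sets $P_j$ are nonempty and pairwise disjoint. Moreover, $N_C=P_j\setminus C$ for every $C\in P_j$.*

*Proof.* Let $P_1,\dots,P_k$ be the minimal subsets of $G$ that are not closed. They are nonempty, since $\emptyset$ is closed. Each $P_j^+\setminus P_j$ contains an attribute of $G$, so $P_j^+=G$ by Lemma 17(1). A subset of $G$ that contains no $P_j$ is closed. This proves the equivalence.

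Let $C\in P_j$. By the minimality of $P_j$, the set $P_j\setminus C$ is separating for $C$, and none of its proper subsets is. Hence $N_C=P_j\setminus C$. In particular, $C$ belongs to only one of the sets $P_j$.

Finally, for every $C\in G$, the set $G\setminus C=G_C\setminus C$ is not closed, so it contains some $P_j$. Hence $k\ge2$. ∎

By Theorem 9, Proposition 10 and Lemma 21, the set $\Delta$ is hard unless $k=2$, the two keys cover $G$, and one of them is a single attribute. For the rest of this subsection, we may therefore assume that

$$G=XB\quad\text{and}\quad\Delta_G\text{ is equivalent to }X\leftrightarrow B .$$

If $G=R$, then $\Delta$ satisfies (T3). The next two lemmas prove hardness when $G\ne R$. Both use the notation $[a,b,w]$ of Lemma 19, now with $Q=\{A,B\}$ for a fixed attribute $A\in X$. The set $G\setminus Q=X\setminus A$ is closed.

The probes in the first lemma are a two-tuple version of the shifted clause gadget that [6] uses for $\{A\to B,B\to C,C\to B\}$.

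**Lemma 23.** *If $R\setminus G$ is not closed, then $\Delta$ is hard.*

*Proof.* The closure of $R\setminus G$ contains an attribute of $G$, so it equals $R$ by Lemma 17(1). We use the prices $(3,2,2,2)$ and the options (5). The probes of $i=(v,e)$ are

$$[v,(e,v),i]\qquad\text{and}\qquad[e,(v,1),i].$$

The first probe violates $X\to B$ with either option of $v$, and the second does so with either option of $e$. Each must therefore change a cell in $G$.

If the total cost is two, the probes still agree on $R\setminus G$, so they have become equal. They originally differ in exactly the two cells $A$ and $B$, so their common value is

$$[v,(v,1),i]\qquad\text{or}\qquad[e,(e,v),i].$$

The former conflicts with $p_v^0$ and the latter with $q_e^u$. State $00$ thus costs at least three, which proves (C1).

For (C2), turn both probes into the former tuple if $x=1$, and into the latter otherwise. This costs two. Every agree set is then $R$, $G$ or $X\setminus A$, and all three are closed. ∎

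In the second lemma, the tuple of an edge chooses one of its endpoints, as it does in the vertex-cover reduction of [6].

**Lemma 24.** *If $R\setminus G$ is nonempty and closed, then $\Delta$ is hard.*

*Proof.* We first observe that

$$Z\cup X'\text{ is closed for every closed } Z\subseteq R\setminus G\text{ and every }X'\subsetneq X.\tag{6}$$

To see this, add the attributes of $X'$ to $Z$ one at a time. When $C$ is added, the current closed set does not contain $N_C=X\setminus C$. It is therefore not separating for $C$, and it stays closed.

Next, there is a closed $Z\subseteq R\setminus G$ such that $Z\cup G$ is not closed. Suppose otherwise. The closed subsets of $G$ are $G$ and the proper subsets of $X$. By (6), the union of a closed subset of $G$ and a closed subset of $R\setminus G$ would then always be closed. Since $G$ and $R\setminus G$ are closed, $G$ would split $\Delta$, contrary to Lemma 1. Fix such a set $Z$.

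**Construction.** We reduce from maximum cut. Let $\mathbf w_0$ and $\mathbf w_1$ be tuples over $R\setminus G$, where $\mathbf w_0$ is $0$ everywhere, and $\mathbf w_1$ is $0$ on $Z$ and $1$ elsewhere. We write $[a,b,\mathbf w_j]$ when the cells outside $G$ are given by $\mathbf w_j$.

The relation contains nine copies of $[v,v,v]$ for each vertex $v$. For each edge $\{u,v\}$, with its endpoints ordered arbitrarily, it contains $[u,v,\mathbf w_0]$ and $[u,v,\mathbf w_1]$.

**From a cut to a consistent update.** Let $\lambda:V\to\{0,1\}$ cut $s$ edges. If the edge $\{u,v\}$ has an endpoint $y$ with $\lambda(y)=j$, turn $[u,v,\mathbf w_j]$ into $[y,y,\mathbf w_j]$, at cost one. Otherwise, freshen its cells $A$ and $B$, at cost two. The total cost is $3m-s$.

Inside $G$, every agree set is $G$ or $X\setminus A$. Outside $G$, it is $\emptyset$, $Z$ or $R\setminus G$. The combinations with $X\setminus A$ are closed by (6), and $G$ and $R$ are closed. The combination $Z\cup G$ would require both $[y,y,\mathbf w_0]$ and $[y,y,\mathbf w_1]$ for one vertex $y$, so it does not occur. The update is consistent.

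**From a consistent update to a cut.** Set $\lambda(y)=1$ if $[y,y,\mathbf w_1]$ occurs in the update, and $\lambda(y)=0$ otherwise. Since $[y,y,\mathbf w_0]$ and $[y,y,\mathbf w_1]$ conflict, an occurrence of $[y,y,\mathbf w_j]$ implies $\lambda(y)=j$. Call $v$ *intact* if a copy of $[v,v,v]$ is unchanged.

Consider an edge with two intact endpoints. Because of $X\leftrightarrow B$, the tuple $[u,v,\mathbf w_j]$ must change. If it changes just one cell, it retains $X$ or $B$, and so it becomes $[u,u,\mathbf w_j]$ or $[v,v,\mathbf w_j]$. Hence the edge costs at least two, and at least three if $\lambda$ does not cut it.

A vertex that is not intact costs at least nine, which pays three for each of its edges. If $\lambda$ cuts $s$ edges, the update therefore costs at least $3m-s$. This is an L-reduction. ∎

### 7.4 Completing the Proof

*Proof of Theorem 4.* The positive side and membership in APX were shown in Section 3. By decomposition, it remains to prove that a reduced and connected set $\Delta$ that satisfies none of (T1), (T2) and (T3) is hard. By Lemma 1, the empty set is closed.

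**Case 1:** *$\Delta$ has a common lhs.* It is not simplifiable, since (T2) fails. It is hard by Theorem 3 and the correspondence between updates and deletions in Section 3.2.

**Case 2:** *$\Delta$ is not tame.* It is hard by one of Propositions 12 to 15.

**Case 3:** *$\Delta$ is tame and has no common lhs.* If all supports are nonempty, it is hard by Lemma 20. Otherwise, let $G$ be the block fixed in Section 7.3. As shown there, either $\Delta$ is hard or $\Delta_G$ has the form $X\leftrightarrow B$ with $G=XB$. In the latter case $G\ne R$, since (T3) fails, and Lemma 23 or Lemma 24 applies. ∎

## 8 Conclusions

Every set of FDs has an optimal U-repair problem that is either solvable in polynomial time or APX-complete. Apart from the FD $\emptyset\to B$, the tractable components have two properties in common: one cell change can do the work of a deletion, and optimal deletions can be found efficiently.

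The classification is unchanged if each tuple has a positive weight that applies to all of its cells, since the algorithms of [8] and Proposition 6 accommodate such weights. Individual cell weights behave differently. The set $\{DA\to B,DB\to A,DB\to C\}$ satisfies (T2). Suppose, however, that the column $D$ is constant, that its cells weigh $4$, and that all other cells weigh $1$. An optimal repair then never changes $D$, because freshening the other three cells is cheaper. What remains is the problem for $\{A\to B,B\to A,B\to C\}$, which is hard by Proposition 10.

Three questions remain open. The first is the classification under individual cell weights. The second is whether the hard cases stay hard on relations without duplicates, as they do for S-repairs. The third is the best approximation ratio achievable for each hard FD set.
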